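\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float,framed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\tO}{\widetilde O}
\newcommand{\hm}{h_{\max}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\mmc}{mmc}

\title{Near-Optimal Oblivious Sketches for Tukey Regression\\ and General $M$-Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give one oblivious sketch that reduces overconstrained regression to a small weighted instance, up to a factor $1\pm\eps$, for every symmetric nondecreasing loss function of at most quadratic growth. This class contains the Tukey and Huber losses and $\ell_p$ for $0\le p\le2$. For Tukey regression, the previous oblivious reduction had $\poly(d\log n)$ rows, lost a logarithmic factor (a constant factor with a modified objective), and needed bounds on the magnitude of the input.

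Our sketch is a sparse sign matrix $S$ with $\tO(d/\eps^4)$ rows. From $S$, $SA$ and $Sb$ alone we compute nonnegative weights $w$, of which $\tO(d/\eps^2)$ are non-zero, such that $\|S(Ax-b)\|_{M,w}=(1\pm\eps)\|Ax-b\|_M$ for all $x\in\R^d$ and all such losses $M$ at once. Nothing is assumed about $A\in\R^{n\times d}$ and $b\in\R^n$. For smooth losses, including those of Tukey and Huber, $\tO(d/\eps^2)$ rows suffice if the weights may be signed. We prove that every oblivious sketch for Tukey regression needs $\Omega(d/\eps^2)$ rows, which determines the sketching dimension up to logarithmic factors. The construction also gives $(1+\eps)$-approximations for symmetric norms.

The proofs rest on a structural theorem. Outside a small set of coordinates, which can be found from a sketch, every vector in a subspace is close in each entry to a short combination of vectors from a fixed dictionary.
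\end{abstract}

\section{Introduction}

Least squares regression can be compressed without looking at the data. If $S$ is a suitable random matrix with $\tO(d/\eps^2)$ rows, then for any $A\in\R^{n\times d}$ and $b\in\R^n$, with high probability $\|S(Ax-b)\|_2=(1\pm\eps)\|Ax-b\|_2$ for all $x$; see the survey~\cite{w14}. Such a matrix is called \emph{oblivious}. The products $SA$ and $Sb$ can be formed in one pass, maintained while entries of the input are increased and decreased, and summed across machines.

It is natural to ask for the same tool in robust regression, where one minimizes $\|Ax-b\|_M=\sum_iM((Ax-b)_i)$ for a loss $M$ that grows more slowly than the square. Examples are $M(u)=|u|$, the Huber loss, and the Tukey loss, which after scaling is
\begin{equation}\label{eq:tukey}
M(u)=\begin{cases}1-(1-u^2)^3&|u|\le1\\ 1&\text{otherwise.}\end{cases}
\end{equation}
When an algorithm may inspect the rows of $A$, importance sampling gives $(1+\eps)$-approximations for these losses~\cite{cp15,cww19,mmwy22,jlls24}. The known oblivious reductions are much weaker.

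Clarkson and Woodruff~\cite{cw15} obtained a constant-factor approximation from $\poly(d\log n)$ rows, for losses with growth between linear and quadratic. Clarkson, Wang and Woodruff~\cite{cww19}, whose paper is our starting point, treated the Tukey loss. Their sketch has $\poly(d\log n)$ rows and loses a factor $O(\log n)$, or $O(1)$ if the reduced objective is clipped. It requires bounds on the magnitudes of the input and of its approximate solutions. For $\ell_1$ and logistic regression, Munteanu, Omlor and Woodruff~\cite{mow23} reached almost linear dimension with a constant factor. Approximation ratio $1+\eps$ is known for $\ell_p$ and some related losses, by extracting noisy row samples from a sketch~\cite{sw11,mo24}, but the number of rows is then a superlinear polynomial in~$d$.

There is a real obstacle here. Wang and Woodruff~\cite{ww19} showed that for large $n$, an oblivious $\ell_1$ subspace embedding with $r$ rows has distortion $\Omega(d/\log^2r)$. One way around it is to estimate the cost of each $x$ separately with a streaming algorithm for a single vector~\cite{iw05,bo13,lww20}, and take the median of enough repetitions to cover a net. The result is a data structure and not a regression instance. As observed in~\cite{mow23}, it leads to a non-convex problem even for $\ell_1$. For the Tukey loss, the size of the net also depends on the magnitude of the input.

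In this paper we show that a small change to the usual method removes the obstacle. The matrix $S$ stays oblivious, and the reduced problem is still $\min_x\|S(Ax-b)\|_{M,w}$. The change is that we choose the weights $w$ \emph{after looking at $SA$ and $Sb$}. This gives relative error $\eps$, with a number of rows nearly linear in $d$, for all losses of at most quadratic growth.

\paragraph{Notation.}
We write $\|y\|_{M,w}=\sum_jw_jM(y_j)$. The rows of $A$ are $a_1,\dots,a_n$, and $A_P$ consists of the rows indexed by $P\subseteq[n]$. The number of non-zero entries of $A$ is $\nnz(A)$. The notation $\tO(\cdot)$ hides a fixed power of $\log n$.

\subsection{Our Assumptions}

We assume nothing about $A$ and $b$. All losses satisfy the following condition.

\begin{assumption}\label{as:M}
The function $M:\R\to\R^+$ is even and $M(0)=0$. On $(0,\infty)$, $M(t)$ is nondecreasing and $M(t)/t^2$ is nonincreasing.
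\end{assumption}

This covers the losses of~\cite{cw15}, and those of~\cite{cww19} with $p\le2$, which is the range of the oblivious sketch given there. It also covers $\ell_0$. Some growth condition is needed, since for $p>2$ estimating the $\ell_p$ norm of even one vector in a stream takes space $n^{\Omega(1)}$~\cite{bjks04}. Our best dependence on $\eps$ uses one more condition.

\begin{assumption}\label{as:smooth}
$M$ is continuous at $0$, and $M'$ is locally absolutely continuous on $(0,\infty)$. For every $t>0$, the functions $uM'(u)$ and $u^2M''(u)$ have total variation at most $C_1M(t)$ on $(0,t]$. Here $C_1$ is any fixed constant.
\end{assumption}

We call a loss \emph{smooth} if it satisfies both assumptions. The Tukey loss~\eqref{eq:tukey} and the Huber loss are smooth, with a constant that does not depend on their threshold. So are $|u|^p$ for $0<p\le2$, $\ln(1+u^2)$ and $1-e^{-u^2}$.

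\subsection{Our Contributions}

In Theorems~\ref{thm:main}, \ref{thm:signed} and~\ref{thm:norm}, $S\in\{0,\pm1\}^{r\times n}$ is drawn independently of the input. For each $A$ and $b$ the conclusions hold with probability at least $1-1/n$. Each column of $S$ then has $O(\log^2n)$ non-zero entries, so $SA$ takes $\tO(\nnz(A))$ time to form. The weights $w$ are computed from $S$, $SA$ and $Sb$ in $\tO(n+rd^2)$ arithmetic operations.

\paragraph{One Sketch for All Losses.}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$. There is a sketch with $r=\tO(d/\eps^4)$ rows, and nonnegative integer weights with $\|w\|_0=\tO(d/\eps^2)$, such that
\begin{equation}\label{eq:goal}
\|S(Ax-b)\|_{M,w}=(1\pm\eps)\|Ax-b\|_M
\end{equation}
simultaneously for all $x\in\R^d$ and all $M$ satisfying Assumption~\ref{as:M}. If \eqref{eq:goal} is required only for smooth losses, then $r=\tO(d/\eps^3)$ suffices.
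\end{theorem}

Thus a $C$-approximate solution of the small problem is a $C(1+O(\eps))$-approximate solution of the original one. The small problem is convex whenever $M$ is, and any solver that accepts weights applies to it. The loss and its threshold may be tuned after the data has been discarded. To our knowledge, an oblivious $(1+\eps)$-reduction to a convex problem with $\tO(d)$ rows was not known even for $\ell_1$ regression with constant~$\eps$.

\paragraph{The Optimal Number of Rows.}
With signed weights we match the size of a least squares subspace embedding, up to logarithmic factors.

\begin{theorem}\label{thm:signed}
There is a sketch with $r=\tO(d/\eps^2)$ rows, and integer weights, such that \eqref{eq:goal} holds simultaneously for all $x$ and all smooth losses.
\end{theorem}

This is optimal for the Tukey loss, even if one only wants an approximate minimizer and allows unlimited computation.

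\begin{theorem}\label{thm:lower}
Let $M$ be the loss \eqref{eq:tukey}, let $\eps$ be below a small constant, and let $n\ge Cd/\eps^2$ for a large constant $C$. Let $S\in\R^{r\times n}$ be drawn from any distribution. Suppose that for all $A$ and $b$, some fixed procedure given $S$, $SA$ and $Sb$ returns a $(1+\eps)$-approximate minimizer of $\|Ax-b\|_M$ with probability $2/3$. Then $r=\Omega(d/\eps^2)$.
\end{theorem}

\paragraph{Symmetric Norms.}
Let $\ell$ be a norm on $\R^n$ that is invariant under permutations and sign changes. We apply it to a vector of another length by padding with zeros or keeping the $n$ largest magnitudes. Let $\varphi(j)$ be the norm of a vector of $j$ ones, and put
\[
\Gamma(\ell)=\max_{j\le j'\le n}\frac{\varphi(j)/\sqrt j}{\varphi(j')/\sqrt{j'}}.
\]
For example, $\Gamma=1$ for Orlicz norms of at most quadratic growth, and $\Gamma=\sqrt{n/k}$ for the sum of the $k$ largest magnitudes.

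\begin{theorem}\label{thm:norm}
For $\Gamma\ge1$ there is a sketch with $d\cdot\poly(\Gamma\log n/\eps)$ rows, and nonnegative integer weights, with the following property. For all $x$ and all $\ell$ with $\Gamma(\ell)\le\Gamma$, the vector $\tilde y$ that repeats the $j$-th entry of $S(Ax-b)$ exactly $w_j$ times has $\ell(\tilde y)=(1\pm\eps)\,\ell(Ax-b)$.
\end{theorem}

The space needed to estimate $\ell$ on one vector is governed by the maximum modulus of concentration $\mmc(\ell)$~\cite{bbcky17}. This is the largest ratio, over $j\le n$, of the maximum to the median of $\ell$ on the unit sphere of $\R^j$. A typical point of that sphere has entries $O(\sqrt{\log n/j})$, so $\Gamma(\ell)=O(\sqrt{\log n})\mmc(\ell)$. The sketch of Song, Wang, Yang, Zhang and Zhong~\cite{swyzz19} has approximation ratio $\tO(\sqrt d\,\mmc(\ell))$. Theorem~\ref{thm:norm} has ratio $1+\eps$, and $\mmc(\ell)$ enters only the number of rows. Section~\ref{sec:regression} also covers logistic regression.

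\section{Technical Overview}

From now on we append $b$ to $A$ as a column and consider vectors $y=Ax$. All errors are measured against one loss, the truncated square:
\[
\phi(u)=\min\{1,u^2\},\qquad\Phi(y)=\sum_i\phi(y_i),\qquad k(x)=\Phi(Ax).
\]
Let $\cF$ be the class of nondecreasing $1$-Lipschitz functions $f:\R\to[0,1]$ that vanish on $(-\infty,1]$. We estimate every sum $\sum_if(a_ix)$ to within a small multiple of $k(x)$. For a given $y$, any loss is a sum of $O(\log n)$ rescaled functions of this kind.

\subsection{The Structural Theorem}

The structural theorem of~\cite{cww19} gives a set of $\tO(d\alpha)$ coordinates outside which $|y_i|\le1$ whenever $\Phi(y)\le\alpha$. It says nothing about vectors of larger cost, and handling those with a net loses further factors of $d$. We extend it to all costs.

\begin{theorem}[Informal]
For $\alpha\ge1$ there are a set of $\tO(d\alpha)$ heavy coordinates and a dictionary of $\poly(n)$ vectors with the following property. Outside the heavy coordinates, every $y=Ax$ is within $\pm1$ of a linear combination of at most $\Phi(y)/\alpha$ dictionary vectors.
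\end{theorem}

So on the light coordinates, a vector of cost $k$ has only $k/\alpha$ degrees of freedom. This plays the role that bounds on the number of small cuts and of light codewords play in graph and code sparsification~\cite{fhhp11,kps24}. It implies that discarding a random half of the light coordinates, and doubling the others, changes $\sum_if(y_i)$ by $\tO(k/\sqrt\alpha)$ for all $y$ and $f$. We count sign patterns instead of building a net, so magnitudes play no role.

\subsection{The Oblivious Sketch}

Following Indyk and Woodruff~\cite{iw05}, we halve the rows repeatedly and hash each level into buckets. Ideally, at level $h$ we would keep the heavy rows with weight $2^h$ and pass the others on, as sketches for graph cuts do~\cite{agm12}. We find the \emph{indices} of the heavy rows by running the random partition algorithm of~\cite{cww19} on buckets in place of rows. We cannot recover the rows themselves. Each is replaced by a bucket that contains it and no other row that was found.

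The rest of that bucket is noise. For some $x$ it is enormous, since it may contain an outlier. The key observation is that the noise vectors are themselves light in the sense of the structural theorem. Their total \emph{truncated} cost is therefore small for all $x$ at once. One factor $\eps^{-2}$ in Theorem~\ref{thm:main} pays for sampling, and the other for this noise.

To save the second factor, we use a noisy copy of a row only to cancel the error made by halving. If the row survives, the next level provides a more accurate copy. This is the pattern of recursive sketches~\cite{bo13} and multilevel Monte Carlo~\cite{giles08}. To make it work for a whole subspace we group the rows by heaviness. Heavier groups have more degrees of freedom, but they are smaller and so collect less noise. For smooth losses the two effects cancel.

\section{Preliminaries}

If a claimed number of rows exceeds $n$ we take $S=I$. So we may assume that $n$ is large and that $d$, and the parameters $\kappa$ and $\lambda$ below, are at most $n$. Let $L=\lceil C\log_2n\rceil$ for a large constant $C$. We write $X\lesssim Y$ for $X\le(\log n)^{O(1)}Y$. \emph{With high probability} (w.h.p.) means with probability $1-O(n^{-2})$. The letters $q$ and $Q$ denote powers of two in $[1,n^5]$. \emph{Random signs} are independent and uniform in $\{\pm1\}$. We write $\clip(u,s,t)$ for the point of $[s,t]$ nearest to~$u$.

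\subsection{Tail Inequalities and Sign Patterns}

We use the Chernoff and Hoeffding bounds, and two standard extensions. First, suppose items are placed independently into bins, each into at most one. Then Hoeffding's bound holds for a sum of indicators, one for each bin, that are decreasing functions of the contents of their bins. This follows from negative association~\cite{dr98}. Second, for vectors $c_j$ and random signs $\zeta_j$, we have~\cite{pinelis94}
\begin{equation}\label{eq:vector}
\Pr\Big[\big\|\textstyle\sum_j\zeta_jc_j\big\|_2^2>t\sum_j\|c_j\|_2^2\Big]\le2e^{-t/2}.
\end{equation}

An arrangement of $N$ hyperplanes in $\R^s$ has at most $(2N+1)^s$ faces. Applying this to each choice of $s$ dictionary vectors gives the following.

\begin{lemma}\label{lem:patterns}
Fix a dictionary of $n^{O(1)}$ vectors in $\R^m$, where $m\le n$. Let $z$ range over all linear combinations of at most $s\ge1$ of them, and let $J\le n^{O(1)}$. The array $(\mathbf 1[z_i\ge t_j])_{i\le m,\,j\le J}$ takes $n^{O(s)}$ values if the thresholds $t_j$ are fixed, and $n^{O(s+J)}$ values if they also vary.
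\end{lemma}

\subsection{Facts Regarding the Loss Function}

Clearly $\Phi(cy)\le c^2\Phi(y)$ for $c\ge1$. Assumption~\ref{as:M} gives $M(u)\ge M(t)\phi(u/t)$, and so
\begin{equation}\label{eq:dominate}
M(t)\,\Phi(y/t)\le\|y\|_M\qquad\text{for all }t>0.
\end{equation}
It also shows that $M$ is locally Lipschitz on $(0,\infty)$, with $M'(t)\le2M(t)/t$.

All smooth losses are built from one function. Let $\psi(u)=1-(1+\ln u)/u$ for $u\ge1$, and $\psi(u)=0$ for $u\le1$. For $u>1$ we have $\psi'(u)=u^{-2}\ln u$ and $|\psi''(u)|\le1$. Hence $\psi\in\cF$, and $\psi'$ is $1$-Lipschitz on $\R$.

\begin{lemma}\label{lem:mixture}
For smooth $M$ there is a signed measure $\nu$ on $(0,\infty)$ such that $|\nu|((0,t])=O(M(t))$ and $M(u)=\int\psi(|u|/t)\,d\nu(t)$.
\end{lemma}
\begin{proof}
For a function $g$ on $(0,\infty)$ put $\mathcal Tg=(u(ug)')'=g+3ug'+u^2g''$. Let $\nu$ be the distributional derivative of $\mathcal TM$. Assumption~\ref{as:smooth} gives $|\nu|((0,t])\le(1+4C_1)M(t)$. Let $\bar M(u)=\int\psi(u/t)\,d\nu(t)$. Direct calculation shows that $\mathcal T$ maps $\psi(\cdot/t)$ to the indicator of $(t,\infty)$. So $\mathcal T(M-\bar M)$ is constant, which means $M-\bar M=c_0+(c_1+c_2\ln u)/u$. Both $M$ and $\bar M$ tend to $0$ as $u\to0$, so $c_0=c_1=c_2=0$.
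\end{proof}

\section{Finding Heavy Coordinates}

\subsection{The Structural Theorem}

For $P\subseteq[n]$ and a row vector $z\in\R^d$, let
\[
\sigma_P(z)=\sup_x\frac{(zx)^2}{\|A_Px\|_2^2}=\min\{\|c\|_2^2: z=c^\top A_P\},
\]
where $0/0=0$ and $\min\emptyset=\infty$. This quantity can only decrease when $P$ grows. If $i\in P$ and $\sigma=\sigma_{P\setminus\{i\}}(a_i)$, then the leverage score of $a_i$ in $A_P$ is $\sigma/(1+\sigma)\ge\frac12\min\{1,\sigma\}$. The leverage scores of a matrix with $d$ columns sum to at most $d$.

\begin{definition}
Let $P$ contain each index independently with probability $1/q$. The set $H(q)$ of \emph{heavy coordinates} consists of those $i$ with $\Pr[\sigma_{P\setminus\{i\}}(a_i)>1]>1/2$.
\end{definition}

The set $H(q)$ depends only on $A$ and $q$, and it grows with $q$. We bound its size by the uniform sampling argument of Cohen et al.~\cite{clmmps15}.

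\begin{lemma}\label{lem:cover}
We have $|H(q)|\le4dq$. There are sets $P_1,\dots,P_q\subseteq[n]$, with each index in at most $L$ of them, such that for every $l$,
\[
\sigma_{P_l}(a_i)\le1\quad\text{for all }i\notin H(q),\qquad\qquad\sum_{i\notin H(q)}\sigma_{P_l}(a_i)\le4dq.
\]
\end{lemma}
\begin{proof}
The event $i\in P$ is independent of $P\setminus\{i\}$. Taking the expectation of the sum of the leverage scores of $A_P$ therefore gives
\[
\E\sum_{i=1}^n\min\{1,\sigma_{P\setminus\{i\}}(a_i)\}\le2dq.
\]
Each heavy coordinate contributes more than $1/2$, so $|H(q)|\le4dq$.

By Markov's inequality, $\sum_i\min\{1,\sigma_P(a_i)\}\le4dq$ with probability at least $1/2$. For each $i\notin H(q)$, also $\sigma_P(a_i)\le1$ with probability at least $1/2$. These properties survive when $P$ grows. Take $L$ independent uniformly random maps $[n]\to[q]$, and let $P_l$ be the set of indices that some map sends to $l$. Each property fails for $P_l$ with probability at most $2^{-L}$, and $q(n+1)2^{-L}<1$.
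\end{proof}

For each $q$ we fix such sets. They are used only in the analysis.

\begin{definition}
A row vector $z$ is \emph{$q$-light} if $\sigma_{P_l}(z)\le L^2$ for all $l\in[q]$.
\end{definition}

Every $a_i$ with $i\notin H(q)$ is $q$-light, and so is the zero vector. The slack $L^2$ leaves room for noise vectors, which are not rows of $A$.

\begin{theorem}\label{thm:struct}
Let $Z$ be a matrix with $m\le n$ rows, all $q$-light. There is a dictionary of $n^{O(1)}$ vectors in $\R^m$ such that for every $x$ and every $\eta\in(0,1]$, the vector $Zx$ is within $\ell_\infty$ distance $\eta$ of a linear combination of at most $L^3k(x)/(q\eta^2)$ dictionary vectors.
\end{theorem}
\begin{proof}
For each $l$ write $Z=C_lA_{P_l}$, where the rows of $C_l$ have norm at most $L$. The dictionary consists of the columns of the matrices $C_l$ and $C_lC_l^\top$.

Given $x$, choose $l$ with $\Phi(A_{P_l}x)\le Lk(x)/q$; such an $l$ exists by averaging. Write $A_{P_l}x=u+v$, where $u$ holds the entries of magnitude greater than $1$. Then $\|u\|_0+\|v\|_2^2\le Lk(x)/q$, and $C_lu$ is a combination of $\|u\|_0$ dictionary vectors.

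For $v$ we use the perceptron argument, as in~\cite{zhang02}. Start with $v'=v$. While some row $c$ of $C_l$ has $|\langle c,v'\rangle|>\eta$, project $v'$ onto the orthogonal complement of $c$. Each step lowers $\|v'\|_2^2$ by more than $\eta^2/L^2$, so there are at most $L^2\|v\|_2^2/\eta^2$ steps. At the end $\|C_lv'\|_\infty\le\eta$, and $C_l(v-v')$ uses one column of $C_lC_l^\top$ for each step. The required combination is $C_lu+C_l(v-v')$.
\end{proof}

\subsection{Finding Heavy Coordinates from a Sketch}

Let $D=C_0d$ for a large integer constant $C_0$. Figure~\ref{fig:finder} defines a sketch, and a procedure for reading it, which together we call a \emph{$\kappa$-finder} on a set $R\subseteq[n]$.

\begin{figure}[H]
\begin{framed}
\begin{enumerate}
\item Make $L$ independent tables, each with $\kappa$ groups of $D$ buckets. In each table, add every $a_i$ with $i\in R$, multiplied by a random sign, to a uniformly random bucket.
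\item View each group as a $D\times d$ matrix. Mark the buckets whose leverage score within their group is at least $1/3$.
\item Return the indices $i\in R$ whose bucket is marked in at least $L/64$ tables.
\end{enumerate}
\end{framed}
\caption{The $\kappa$-finder on $R$.}\label{fig:finder}
\end{figure}

\begin{lemma}\label{lem:finder}
Let $R$ contain each index independently with probability $2^{-h}$, and let $\kappa\ge L$ be a power of two. W.h.p.\ the output contains $R\cap H(2^h\kappa)$ and has at most $D\kappa$ elements.
\end{lemma}
\begin{proof}
Fix $i\in H(2^h\kappa)$ and condition on $i\in R$. Call $P\subseteq[n]\setminus\{i\}$ \emph{good} if $\sigma_P(a_i)>1$. Split $R\setminus\{i\}$ at random into $\kappa$ parts, and let $X$ be the fraction of good parts. Each part is a sample at rate $1/(2^h\kappa)$, so $\E X>1/2$. Being good is a decreasing property, so $\Pr[X<1/4]\le e^{-\kappa/8}$. If $\E[X\mid R]<1/8$, then $\Pr[X<1/4\mid R]\ge1/2$. Hence $\E[X\mid R]\ge1/8$ except with probability $2e^{-\kappa/8}$. Fix such an $R$.

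In a given table, the other indices in the group of $i$ form a good set $P$ with probability at least $1/8$. In that case there is an $x$ with $a_ix=1$ and $\|A_Px\|_2\le1$. Let $g\in\R^D$ be the contribution of $A_Px$ to the buckets of the group. Then $\E\|g\|_2^2\le1$, so $\|g\|_2^2\le2$ with probability at least $1/2$. Given $g$, with probability at least $1/2$ the sign of $i$ makes the value of its bucket at least $1$ in magnitude. When all this happens, that bucket has leverage score at least $1/3$. So $i$ is marked in each table independently with probability at least $1/32$. A Chernoff bound and a union bound over $i$ prove the first claim.

At most $3d$ buckets in a group are marked, which is a $3/C_0$ fraction. Fix any marking with this property. For this marking each index would be returned independently, with probability at most $2^L(3/C_0)^{L/64}\le4^{-L}$. There are at most $2^{D\kappa L}$ markings. So the probability that one of them returns $D\kappa$ or more indices is at most $2^{D\kappa L}(n4^{-L})^{D\kappa}=(n2^{-L})^{D\kappa}$.
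\end{proof}

\section{The Chaining Argument}

In this section all matrices have $m\le n$ rows, and $\zeta\in\{\pm1\}^m$ is a vector of random signs. We start with a form of Dudley's chaining bound.

\begin{lemma}\label{lem:chain}
Let $V_1,V_2,\dots\subseteq\R^m$ be fixed sets with $|V_s|\le n^{O(s)}$, and let $J=\lceil\log_2n\rceil$. W.h.p.\ the following holds for all $v\in\R^m$, all integers $s\ge1$ and all $\Delta\ge\|v\|_2$. If $v$ is within $\ell_2$ distance $2^{-j}\Delta$ of $V_{4^js}$ for each $0\le j\le J$, then $|\langle\zeta,v\rangle|\lesssim\Delta\sqrt s$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality and a union bound, w.h.p.\ $|\langle\zeta,v'-v''\rangle|=O(\sqrt{s\log n})\|v'-v''\|_2$ for all $s$ and all $v',v''\in\{0\}\cup V_1\cup\dots\cup V_s$. Let $v^j\in V_{4^js}$ be the approximations to $v$, and let $v^{-1}=0$. Then $\|v^j-v^{j-1}\|_2\le3\cdot2^{-j}\Delta$, so each difference contributes $O(\Delta\sqrt{s\log n})$. The remainder contributes at most $\sqrt m\,\|v-v^J\|_2\le\Delta$.
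\end{proof}

The next lemma bounds the error made by halving light rows.

\begin{lemma}\label{lem:halve}
Let $Z$ have $q$-light rows $z_i$. W.h.p., for all $x$ and all $f\in\cF\cup\{\phi\}$,
\[
\Big|\sum_i\zeta_if(z_ix)\Big|\lesssim\sqrt{\Phi(Zx)\,k(x)/q}.
\]
\end{lemma}
\begin{proof}
Let $f\in\cF$, $v=(f(z_ix))_i$ and $N=|\{i:z_ix>1\}|\le\Phi(Zx)$. We prove the stronger bound
\begin{equation}\label{eq:count}
|\langle\zeta,v\rangle|\lesssim\sqrt{Nk(x)/q}.
\end{equation}
If $L^3k(x)/q<1$, then Theorem~\ref{thm:struct} with $\eta=1$ gives $\|Zx\|_\infty\le1$, and $v=0$. Otherwise let $s=\lceil L^3k(x)/q\rceil\lesssim k(x)/q$. For $\eta=2^{-j}$, the theorem gives a combination $u$ of at most $4^js$ dictionary vectors with $\|u-Zx\|_\infty\le\eta$. Put
\[
v^j_i=\eta\lfloor f(u_i-\eta)/\eta\rfloor.
\]
Then $\max\{0,v_i-3\eta\}\le v_i^j\le v_i$, so $\|v^j-v\|_2\le3\eta\sqrt N$.

For $s'\ge1$, let $V_{s'}$ contain all vectors of this form, over all $f\in\cF$, all $j\le J$ with $2^j\le s'$, and all combinations $u$ of at most $s'$ dictionary vectors. Such a vector is determined by $j$ and by comparing the entries of $u$ with $2^j$ thresholds. So $|V_{s'}|\le n^{O(s')}$ by Lemma~\ref{lem:patterns}. Now Lemma~\ref{lem:chain} with $\Delta=3\sqrt N$ gives \eqref{eq:count}.

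For $\phi$, let $g(u)=(\clip(u,1,2)^2-1)/4$. Then $g\in\cF$ and $\phi(u)=\sum_{j\ge1}4^{1-j}(g(2^ju)+g(-2^ju))$. Apply \eqref{eq:count} to $\pm2^jx$. With $N_j=|\{i:|z_ix|>2^{-j}\}|$, this gives
\[
\Big|\sum_i\zeta_i\phi(z_ix)\Big|\lesssim\sqrt{k(x)/q}\;\sum_{j\ge1}2^{-j}\sqrt{N_j}.
\]
The $j$-th term is at most $\min\{\sqrt{\Phi(Zx)},2^{-j}\sqrt n\}$, and it vanishes when $2^{-j}>\sqrt{\Phi(Zx)}$. So the sum is $O(\log n)\sqrt{\Phi(Zx)}$.
\end{proof}

It follows that for independent light rows, a bound in expectation for each $x$ gives a bound for all $x$ at once.

\begin{lemma}\label{lem:uniform}
Let $Z$ have independent random rows that are always $q$-light. If $\E\,\Phi(Zx)\le\mu k(x)$ for every $x$, then w.h.p.\ $\Phi(Zx)\lesssim(\mu+1/q)k(x)$ for all $x$.
\end{lemma}
\begin{proof}
Let $Z'$ be an independent copy of $Z$. Exchanging their $i$-th rows whenever $\zeta_i=-1$ does not change their joint distribution. So Lemma~\ref{lem:halve}, applied to both matrices, gives $\Lambda\lesssim1$ such that w.h.p., for all $x$,
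\[
\Phi(Zx)-\Phi(Z'x)\le\Lambda\sqrt{(\Phi(Zx)+\Phi(Z'x))\,k(x)/q}.
\]
This implies $\Phi(Zx)\le3\Phi(Z'x)+\Lambda^2k(x)/q$. Suppose $Z$ admits an $x$ with $\Phi(Zx)>(6\mu+\Lambda^2/q)k(x)$. For this $x$, Markov's inequality gives $\Phi(Z'x)\le2\mu k(x)$ with probability at least $1/2$, and then the displayed bound fails. So such a $Z$ has probability $O(n^{-2})$.
\end{proof}

The last lemma treats the difference between a row and a noisy copy of it, when the noise is lighter than the row. Put $\Psi(u,u')=\psi(u+u')-\psi(u)$.

\begin{lemma}\label{lem:diff}
Let $Z$ have $q$-light rows $z_i$ and let $E$ have $Q$-light rows $e_i$, where $q\le Q$. W.h.p., for all $x$,
\[
\Big|\sum_i\zeta_i\Psi(z_ix,e_ix)\Big|\lesssim\sqrt{k(x)\big(\Phi(Ex)/q+\Phi(Zx)/Q\big)}.
\]
\end{lemma}
\begin{proof}
Let $v=(\Psi(z_ix,e_ix))_i$, $\gamma=\sqrt{q/Q}$ and $\Delta=\sqrt{\Phi(Ex)}+\gamma\sqrt{\Phi(Zx)}$. Since $|\Psi(u,u')|\le\min\{1,|u'|\}$, we have $\|v\|_2\le\Delta$. Assume $v\ne0$. Then some entry of $Zx$ or $Ex$ exceeds $1/2$. This gives $\Delta\ge n^{-3}$, and by Theorem~\ref{thm:struct} with $\eta=1/2$ it also gives $4L^3k(x)/q\ge1$. So $s=\lceil16L^3k(x)/q\rceil$ satisfies $s\lesssim k(x)/q$.

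Let $\eta=2^{-j}/4$ with $j\le J$. Theorem~\ref{thm:struct} gives $u$ and $u'$ with $\|u-Zx\|_\infty\le\eta$ and $\|u'-Ex\|_\infty\le\gamma\eta$. Each is a combination of at most $4^js$ vectors from the corresponding dictionary.

The derivative of $\Psi(\cdot,t)$ is $\psi'(\cdot+t)-\psi'(\cdot)$, which is at most $\min\{1,|t|\}$ in magnitude. So replacing $Zx$ by $u$ moves $v$ by at most $\eta\sqrt{\Phi(Ex)}$. Next replace $Ex$ by $u'$. This moves each entry by at most $\gamma\eta$, and only entries with $z_ix+e_ix>1/2$ move. There are at most $16(\Phi(Zx)+\Phi(Ex))$ of these. In total $v$ has moved by $O(\eta\Delta)$.

Finally, round $\psi(u_i+u_i')$ and $\psi(u_i)$ down to multiples of $n^{-10}$. This adds an error of at most $\eta\Delta$. The rounded vector is determined by comparing $u+u'$ and $u$ with fixed thresholds. By Lemma~\ref{lem:patterns} it lies in a fixed set of size $n^{O(4^js)}$. Lemma~\ref{lem:chain} now gives $|\langle\zeta,v\rangle|\lesssim\Delta\sqrt s$, as required.
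\end{proof}

\section{The Oblivious Sketch}

\paragraph{The sketch.}
The parameters are powers of two with $L\le\kappa\le\lambda$. Let $B=4D\lambda$ and $\hm=\lceil3\log_2n\rceil$. Draw random signs $\zeta_i^h$, and set $R_0=[n]$ and $R_{h+1}=\{i\in R_h:\zeta_i^h=1\}$. For each level $0\le h\le\hm$, the matrix $S$ has three blocks, drawn independently given $R_h$:
\begin{itemize}
\item the tables of a $\kappa$-finder on $R_h$;
\item the tables of a $\lambda$-finder on $R_h$;
\item a $BL\times n$ matrix $\Pi_h$ whose columns outside $R_h$ are zero. Each other entry is independently a random sign with probability $1/B$, and zero otherwise.
\end{itemize}
Thus $S$ has $O(d\lambda\log^2n)$ rows, and w.h.p.\ $O(\log^2n)$ non-zero entries in each column.

\paragraph{The weights.}
Figure~\ref{fig:weights} describes how we choose $w$. The procedure reads the non-zero entries of $S$ and computes the leverage scores of $\tO(\lambda)$ matrices of size $D\times d$. This takes $\tO(n+\lambda d^3)$ operations.

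\begin{figure}[H]
\begin{framed}
Start with $w=0$. For $h=0,1,\dots,\hm$:
\begin{enumerate}
\item Let $J_h$ be the output of the $\kappa$-finder, and let $I_h$ be the union of the outputs of both finders. Put
\[
G_h=J_h\setminus(J_0\cup\dots\cup J_{h-1}),\qquad U_h=R_h\setminus(J_0\cup\dots\cup J_h).
\]
\item For $i\in I_h$, let the \emph{representative} of $i$ be the first row of $\Pi_h$ whose support meets $I_h$ exactly in $\{i\}$.
\item Give weight $2^h$ to the representative of each $i\in G_h$.
\item (Signed version only.) Give weight $-2^h\zeta_i^h$ to the representative of each $i\in U_h\cap I_h$.
\end{enumerate}
\end{framed}
\caption{Choosing the weights.}\label{fig:weights}
\end{figure}

If row $j$ represents $i$ at level $h$, we put $\tilde a_i^h=(\Pi_h)_{j,i}\,(\Pi_hA)_{j,*}$ and define the \emph{noise} $e_i^h=\tilde a_i^h-a_i$. Up to sign, $\tilde a_i^h$ is a row of $SA$. For $i\notin I_h$ we put $\tilde a_i^h=0$. By Lemma~\ref{lem:finder}, at each level, w.h.p.
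\begin{equation}\label{eq:found}
R_h\cap H(2^h\kappa)\subseteq J_h,\qquad R_h\cap H(2^h\lambda)\subseteq I_h,\qquad|J_h|\le D\kappa,\qquad|I_h|\le B/2.
\end{equation}

\subsection{Accuracy Bounds for One Level}

Fix $h$, and write $Q=2^h\lambda$, $k_h=2^{-h}k(x)$ and $e_i=e_i^h$. Let $E_T$ be the matrix with rows $e_i$ for $i\in T$.

\begin{lemma}\label{lem:level}
Let $T\subseteq I_h$ be determined by $R_0,\dots,R_h$ and the finders of these levels. W.h.p.\ every $i\in I_h$ has a representative, and the following hold for all $x$.
\begin{enumerate}
\item $\Phi(A_{R_h\setminus H(2^h)}x)\lesssim k_h$.
\item Every $e_i$ is $Q$-light, and $\Phi(E_Tx)\lesssim\dfrac{|T|+d}{d\lambda}\,k_h$.
\item Suppose $T\cap H(2^h)=\emptyset$, and $\zeta$ is a vector of random signs independent of $T$ and the $e_i$. Then $\big|\sum_{i\in T}\zeta_i\Psi(a_ix,e_ix)\big|\lesssim k_h/\sqrt\lambda$. The same holds with $-e_i$ in place of $e_i$.
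\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is Lemma~\ref{lem:uniform} for the rows $\mathbf 1[i\in R_h]\,a_i$ with $i\notin H(2^h)$, taking $q=2^h$ and $\mu=2^{-h}$.

For Part 2, let $P_1,\dots,P_Q$ be the sets of Lemma~\ref{lem:cover}. For each $l$, the sum of $\sigma_{P_l}(a_j)$ over $j\in R_h\setminus H(Q)$ has independent terms in $[0,1]$ and mean at most $4d\lambda$. So w.h.p.\ all these sums are at most $B$. Condition on $R_0,\dots,R_h$ and the finders, and assume this event, \eqref{eq:found} and Part~1.

A given row of $\Pi_h$ meets $I_h$ exactly in $\{i\}$ with probability at least $1/(2B)$. So $i$ lacks a representative with probability at most $e^{-L/2}$. Now condition also on the columns of $\Pi_h$ indexed by $I_h$. These determine the representatives, which are distinct rows. Hence the $e_i$ are independent copies of
\[
e=\sum_{j\in R_h\setminus I_h}\xi_ja_j,
\]
where the $\xi_j$ are independent and each is a random sign with probability $1/B$ and zero otherwise. By \eqref{eq:found}, no index in this sum lies in $H(Q)$.

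For each $l$, the sum $\sum_j\xi_j^2\sigma_{P_l}(a_j)$ has terms in $[0,1]$ and mean at most $1$. It exceeds $L$ with probability at most $2^{-L}$. Write $a_j=c_j^\top A_{P_l}$ with $\|c_j\|_2^2=\sigma_{P_l}(a_j)$. By \eqref{eq:vector}, $\sigma_{P_l}(e)\le\|\sum_j\xi_jc_j\|_2^2\le L^2$ except with probability $2^{-L}+2e^{-L/2}$. So w.h.p.\ all the $e_i$ are $Q$-light.

Next, with both sums restricted to $R_h\setminus I_h$,
\[
\phi(ex)\le\sum_{j:|a_jx|>1}|\xi_j|+\Big(\sum_{j:|a_jx|\le1}\xi_j\,a_jx\Big)^2.
\]
So $\E\,\phi(ex)\le\Phi(A_{R_h\setminus I_h}x)/B\lesssim k_h/B$ by Part~1. Replace each $e_i$ that is not $Q$-light by zero, which w.h.p.\ changes nothing. Lemma~\ref{lem:uniform} then gives $\Phi(E_Tx)\lesssim|T|k_h/B+k(x)/Q$, which is Part~2.

For Part 3, split $T$ into the classes
\[
T_q=(T\cap H(2q))\setminus H(q)\quad(q=2^h,2^{h+1},\dots,Q/2),\qquad T_Q=T\setminus H(Q).
\]
The rows of $A$ in $T_q$ are $q$-light. W.h.p.\ $|T_q|\lesssim dq2^{-h}$. For $q<Q$ this follows from $|H(2q)|\le8dq$ and a Chernoff bound, and for $q=Q$ from \eqref{eq:found}. So Part~2 gives $\Phi(E_{T_q}x)\lesssim(q/Q)k_h$, and Part~1 gives $\Phi(A_{T_q}x)\lesssim k_h$. By Lemma~\ref{lem:diff}, each class contributes $\lesssim\sqrt{k(x)k_h/Q}=k_h/\sqrt\lambda$. There are $O(\log n)$ classes, and increasing the hidden constants absorbs the union bound over them. The argument for $-e_i$ is the same.
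\end{proof}

\subsection{Combining the Levels}

For a function $g$ with $g(0)=0$, the errors of the nonnegative and signed versions are
\begin{align*}
\err_+(g,x)&=\sum_h2^h\sum_{i\in G_h}g(\tilde a_i^hx)-\sum_{i=1}^ng(a_ix),\\
\err_\pm(g,x)&=\err_+(g,x)-\sum_h2^h\sum_{i\in U_h}\zeta_i^h\,g(\tilde a_i^hx).
\end{align*}

\begin{theorem}\label{thm:test}
With probability $1-o(1/n)$, for all $x$ and all $f\in\cF$,
\begin{align}
|\err_+(f,x)|&\lesssim\big(1/\sqrt\kappa+\sqrt{\kappa/\lambda}\big)\,k(x),\label{eq:t1}\\
|\err_+(\psi,x)|&\lesssim\big(1/\sqrt\kappa+\kappa/\lambda\big)\,k(x),\label{eq:t2}\\
|\err_\pm(\psi,x)|&\lesssim\sqrt{\kappa/\lambda}\;k(x).\label{eq:t3}
\end{align}
\end{theorem}
\begin{proof}
We use $O(\log n)$ events that each hold w.h.p., among them \eqref{eq:found} and $R_{\hm}=\emptyset$. The set $U_h\cap R_{h+1}$ is the disjoint union of $G_{h+1}$ and $U_{h+1}$. So for any numbers $g_i$,
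\[
2^{h+1}\sum_{i\in G_{h+1}}g_i+2^{h+1}\sum_{i\in U_{h+1}}g_i=2^h\sum_{i\in U_h}(1+\zeta_i^h)g_i.
\]
Also, $G_0$ and $U_0$ partition $[n]$. Summing over $h$ with $g_i=f(a_ix)$ gives
\[
\err_+(f,x)=\sum_h2^h(X_h+Y_h),\qquad X_h=\sum_{i\in G_h}\big(f(\tilde a_i^hx)-f(a_ix)\big),\qquad Y_h=\sum_{i\in U_h}\zeta_i^hf(a_ix).
\]
Since $2^hk_h=k(x)$, it suffices to bound each level in terms of $k_h$. By \eqref{eq:found}, $U_h$ avoids $H(2^h\kappa)$, which contains $H(2^h)$. Moreover $G_h\subseteq U_{h-1}$ for $h\ge1$. So Part~1 of Lemma~\ref{lem:level} gives $\Phi(A_{U_h}x)\lesssim k_h$ and $\Phi(A_{G_h}x)\lesssim k_h$. (The latter is trivial for $h=0$.)

\emph{Proof of \eqref{eq:t1}.} The signs $\zeta^h$ are independent of $U_h$, $I_h$ and the $\tilde a_i^h$. Lemma~\ref{lem:halve} with $q=2^h\kappa$ gives $|Y_h|\lesssim k_h/\sqrt\kappa$. The $i$-th term of $X_h$ is at most $\min\{1,|e_ix|\}$ in magnitude, and it vanishes unless $a_ix$ or $e_ix$ exceeds $1/2$. By the Cauchy--Schwarz inequality, for $T\subseteq G_h$,
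\begin{equation}\label{eq:cs}
\sum_{i\in T}\big|f(\tilde a_i^hx)-f(a_ix)\big|\le2\sqrt{\Phi(E_Tx)\big(\Phi(A_Tx)+\Phi(E_Tx)\big)}.
\end{equation}
As $|G_h|\le D\kappa$, Part~2 gives $\Phi(E_{G_h}x)\lesssim(\kappa/\lambda)k_h$. Hence $|X_h|\lesssim\sqrt{\kappa/\lambda}\,k_h$.

\emph{Proof of \eqref{eq:t2}.} We improve the bound on $X_h$ when $f=\psi$. The set $G_h\cap H(2^h)$ is empty for $h\ge1$ and has at most $4d$ elements for $h=0$. By \eqref{eq:cs} and Part~2 it contributes $\lesssim k_h/\sqrt\lambda$. The $e_i$ are conditionally independent and symmetric, so on the rest of $G_h$ we may replace them by $\zeta_ie_i$ with fresh random signs. Now
\[
\Psi(u,\zeta_iu')=\tfrac12\big(\Psi(u,u')+\Psi(u,-u')\big)+\tfrac12\zeta_i\big(\Psi(u,u')-\Psi(u,-u')\big).
\]
The first term is at most $\phi(u')$ in magnitude, because $0\le\psi\le1$ and $\psi'$ is $1$-Lipschitz. These terms sum to $\lesssim(\kappa/\lambda)k_h$. By Part~3, the second terms sum to $\lesssim k_h/\sqrt\lambda\le k_h/\sqrt\kappa$.

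\emph{Proof of \eqref{eq:t3}.} In the signed version, $Y_h$ is replaced by
\[
\sum_{i\in U_h\setminus I_h}\zeta_i^h\,\psi(a_ix)-\sum_{i\in U_h\cap I_h}\zeta_i^h\,\Psi(a_ix,e_ix).
\]
The rows in the first sum are $2^h\lambda$-light by \eqref{eq:found}, so Lemma~\ref{lem:halve} bounds it by $\lesssim k_h/\sqrt\lambda$. Part~3 gives the same bound for the second sum. Together with $|X_h|\lesssim\sqrt{\kappa/\lambda}\,k_h$, this proves the claim.
\end{proof}

\subsection{Regression Theorems}\label{sec:regression}

It remains to pass from the class $\cF$ to loss functions.

\begin{lemma}\label{lem:loss}
Let $M$ satisfy Assumption~\ref{as:M}.
\begin{enumerate}
\item Suppose $|\err_+(f,x)|\le\delta k(x)$ for all $x$ and all $f\in\cF$. Let $g$ vanish on $(-\infty,0]$, and let $g$ and $M-g$ be nondecreasing on $[0,\infty)$. Then $|\err_+(g,x)|=O(\delta\log n)\|Ax\|_M$ for all $x$. The same bound holds for $\err_+(M,x)$.
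\item Suppose $|\err_*(\psi,x)|\le\delta k(x)$ for all $x$, where $\err_*$ is $\err_+$ or $\err_\pm$. If $M$ is smooth, then $|\err_*(M,x)|=O(\delta\log n)\|Ax\|_M$ for all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y=Ax$. We may assume $y\ne0$ and $M\not\equiv0$. Since $S$ has entries in $\{0,\pm1\}$, all the numbers $a_ix$ and $\tilde a_i^hx$ have magnitude at most $t_0=\|y\|_1$. On $(0,t_0]$ the function $t\mapsto\Phi(y/t)$ is continuous and nonincreasing, with values in $[1/n,n]$. So we can choose $t_0>t_1>\dots>t_m>0$ with $m=O(\log n)$, such that $\Phi(y/t_{l+1})\le2\Phi(y/t_l)$ for each $l$, and $t_m$ is smaller than every non-zero magnitude among those numbers. In particular, $\Phi(y/t)$ is constant for $t\le t_m$.

For Part 1, let $g_l(u)=g(\clip(u,t_{l+1},t_l))-g(t_{l+1})$ and $f_0(u)=\clip(u-1,0,1)$. At each of the numbers above,
\[
g(u)=g(t_m)f_0(2u/t_m)+\sum_{l<m}g_l(u).
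\]
The function $g_l$ is at most $M(t_l)$ and has Lipschitz constant at most $2M(t_l)/t_{l+1}$. So $u\mapsto g_l(t_{l+1}u)/(2M(t_l))$ belongs to $\cF$. The hypothesis at $x/t_{l+1}$, together with \eqref{eq:dominate}, gives
\[
|\err_+(g_l,x)|\le2\delta M(t_l)\Phi(y/t_{l+1})\le4\delta\|y\|_M.
\]
Likewise the first term has error at most $\delta M(t_m)\Phi(2y/t_m)\le4\delta\|y\|_M$. This proves the bound for $g$. For $M$ itself, write $M(u)=g(u)+g(-u)$ with $g(u)=M(\max\{u,0\})$.

For Part 2, Lemma~\ref{lem:mixture} and the hypothesis at $\pm x/t$ give
\[
|\err_*(M,x)|\le2\delta\int_{(0,t_0]}\Phi(y/t)\,d|\nu|(t)\le4\delta\sum_{l\le m}\Phi(y/t_l)\,|\nu|((0,t_l]).
\]
Each term of the sum is $O(\|y\|_M)$ by \eqref{eq:dominate}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:signed}]
Since $M$ is even, the signs of the $\tilde a_i^h$ do not matter. In either version, the error for $M$ equals $\|SAx\|_{M,w}-\|Ax\|_M$. Let $K$ be a power of two of order $\eps^{-1}\log^cn$, for a large constant $c$. We combine Lemma~\ref{lem:loss} with Theorem~\ref{thm:test}.

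For all losses, use \eqref{eq:t1} with $\kappa=K^2$ and $\lambda=K^4$. For smooth losses and nonnegative weights, use \eqref{eq:t2} with $\kappa=K^2$ and $\lambda=K^3$. In both cases $\|w\|_0\le(\hm+1)D\kappa=\tO(d/\eps^2)$. For signed weights, use \eqref{eq:t3} with $L\le\kappa<2L$ and $\lambda=K^2$.
\end{proof}

\paragraph{Asymmetric losses.}
Let $g$ be $1$-Lipschitz with $g(0)=0$. On each half-line, $g$ is a difference of two monotone $1$-Lipschitz functions. So Part~1 of Lemma~\ref{lem:loss}, with $M(u)=|u|$, gives $|\err_+(g,x)|\le\eps\|Ax\|_1$ from $\tO(d/\eps^4)$ rows. Here we keep the signs of the $\tilde a_i^h$. This applies to $g(u)=\ln(1+e^u)-\ln2$. Suppose, as in~\cite{mow23}, that the negative part of $Ax$ always has $\ell_1$ norm at most $\mu$ times that of the positive part. Then $\sum_i\ln(1+e^{a_ix})\ge\|Ax\|_1/(1+\mu)$. So $\tO(d\mu^4/\eps^4)$ rows give a convex $(1+\eps)$-reduction for logistic regression.

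\subsection{Symmetric Norms}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $0<\alpha\le1/4$. By \eqref{eq:t1}, $\tO(d/(\alpha\eps)^4)$ rows give $|\err_+(f,x)|\le\frac12\alpha\eps k(x)$ for all $x$ and $f\in\cF$. Let $y=Ax$, scaled so that $\ell(y)=1$. Write $N_y(t)$ for the number of entries of $y$ of magnitude at least $t$. Use $f(u)=\clip(u-1,0,\eps)$ at $\pm x/t$. Since counts are integers,
\begin{equation}\label{eq:counts}
N_{\tilde y}((1+\eps)t)\le N_y(t)+\lfloor\alpha\Phi(y/t)\rfloor,\qquad N_y((1+\eps)t)\le N_{\tilde y}(t)+\lfloor\alpha\Phi(y/t)\rfloor.
\end{equation}

Define $z\in\R^n$ by $z_j=2\Gamma^2\sqrt{\alpha\ln n}/\varphi(j)$. We claim that $\lfloor\alpha\Phi(y/t)\rfloor\le N_z(t)$. Suppose $\alpha\Phi(y/t)\ge j$ for an integer $j\ge1$, and let $m=\lfloor j/(2\alpha)\rfloor$. Then $j\le j/(4\alpha)\le m\le n$. The $i$-th largest magnitude in $y$ is at most $1/\varphi(i)$, and $\varphi(i)\ge\varphi(m)\sqrt{i/m}/\Gamma$ for $i\ge m$. Therefore
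\[
2m\le\Phi(y/t)\le m+\sum_{i>m}\frac1{t^2\varphi(i)^2}\le m+\frac{\Gamma^2m\ln n}{t^2\varphi(m)^2}.
\]
So $t\le\Gamma\sqrt{\ln n}/\varphi(m)\le\Gamma^2\sqrt{(j/m)\ln n}/\varphi(j)\le z_j$. As $z$ is nonincreasing, the claim follows.

By the claim and \eqref{eq:counts}, the sorted magnitudes of $\tilde y/(1+\eps)$ are dominated by those of the concatenation of $y$ and $z$. Thus $\ell(\tilde y)\le(1+\eps)(1+\ell(z))$. In the same way, $1\le(1+\eps)(\ell(\tilde y)+\ell(z))$. Splitting $z$ into dyadic blocks gives
\[
\ell(z)\le\sum_{2^i\le n}z_{2^i}\,\varphi(2^i)=O(\Gamma^2\sqrt\alpha\,\log^{3/2}n).
\]
Take $\alpha$ of order $\eps^2/(\Gamma^4\log^3n)$, and rescale $\eps$ by a constant.
\end{proof}

\section{A Lower Bound for Tukey Regression}

We construct $d$ independent location problems with two clusters each. The Tukey loss prefers the tighter cluster, and one linear measurement carries only $O(\eps^2)$ information about which clusters are tighter.

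\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\gamma=C'\eps\le1/2$ and $m=\lceil C'/\gamma^2\rceil$, for a large constant $C'$. Draw $\theta\in\{\pm1\}^d$ uniformly. For each $j\in[d]$ and $s\in\{\pm1\}$, form a cluster of $m$ rows equal to the $j$-th standard basis vector. The corresponding entries of $b$ are independent Gaussians with mean $s\rho$ and variance $1-\gamma s\theta_j$. All other rows of $A$ and entries of $b$ are zero. We take $\rho$ so large that with probability $0.99$, $sb_i>1$ throughout each cluster $(j,s)$. By averaging, we may fix $S$ and the random choices of the procedure so that it succeeds with probability $2/3$ on this input. We may assume that $S$ has orthonormal rows.

Let $\beta=1-M$, so that the cost of $x$ is $2md$ minus the \emph{gain} $\sum_i\beta(a_ix-b_i)$, summed over the clusters. Cluster $(j,s)$ contributes gain only if $sx_j>0$. Let $p_v(u)=\E\,\beta(u+\sqrt v\,g)$ for a standard Gaussian $g$. Since $\beta$ is symmetric and unimodal, $p_v$ is largest at $u=0$. The derivative of $p_v(0)$ in $v$ is negative and continuous on $[1/2,3/2]$. So $p_{1-\gamma}(0)-p_{1+\gamma}(0)\ge c\gamma$ for an absolute constant $c>0$.

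The function $\beta$ has total variation $2$. By the Dvoretzky--Kiefer--Wolfowitz inequality, the supremum over $x_j$ of the deviation of a cluster's gain from its mean has expectation $O(\sqrt m)$. With probability $0.95$ these suprema sum to $O(d\sqrt m)$. Now suppose $x_j\theta_j\le0$ for at least $d/4$ values of $j$. Then the cost of $x$ exceeds that of $\rho\theta$ by at least
\[
c\gamma md/4-O(d\sqrt m)>2\eps md.
\]
The optimum is at most $2md$, so such an $x$ is not a $(1+\eps)$-approximation.

Hence with probability at least $0.6$, the signs of the output agree with $\theta$ in more than $3d/4$ places. A guess independent of $\theta$ does this with probability at most $\min\{1/2,e^{-d/8}\}$. Since $A$ is fixed, the data processing inequality shows that the mutual information $I(\theta;Sb)$ is $\Omega(d)$.

On the other hand, given $\theta$, the vector $Sb$ is Gaussian. Its mean does not depend on $\theta$, and the eigenvalues $v_1,\dots,v_r$ of its covariance lie in $[1-\gamma,1+\gamma]$. Its relative entropy with respect to the Gaussian with the same mean and identity covariance is $\frac12\sum_i(v_i-1-\ln v_i)\le r\gamma^2/2$. So $I(\theta;Sb)\le r\gamma^2/2$, and $r=\Omega(d/\eps^2)$.
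\end{proof}

\section{Conclusions}

One oblivious sketch with a nearly linear number of rows preserves the whole regression objective, for every loss of at most quadratic growth, once the weights are chosen from the sketch. For Tukey regression the optimal number of rows is $d/\eps^2$, up to logarithmic factors.

Our optimal bound needs smooth losses and signed weights. With nonnegative weights, which preserve convexity, we obtain only $\tO(d/\eps^3)$ rows for smooth losses and $\tO(d/\eps^4)$ in general. We leave open whether $\tO(d/\eps^2)$ is possible there. We have not optimized the constants, the logarithmic factors or the number of random bits in $S$, and we have not tested the method empirically.

\begin{thebibliography}{99}\small
\bibitem{agm12} K.~J. Ahn, S.~Guha and A.~McGregor. Graph sketches: sparsification, spanners, and subgraphs. \emph{PODS}, 2012.
\bibitem{bjks04} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 2004.
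\bibitem{bbcky17} J.~B{\l}asiok, V.~Braverman, S.~R. Chestnut, R.~Krauthgamer and L.~F. Yang. Streaming symmetric norms via measure concentration. \emph{STOC}, 2017.
\bibitem{bo13} V.~Braverman and R.~Ostrovsky. Generalizing the layering method of Indyk and Woodruff: recursive sketches for frequency-based vectors on streams. \emph{APPROX/RANDOM}, 2013.
\bibitem{cww19} K.~L. Clarkson, R.~Wang and D.~P. Woodruff. Dimensionality reduction for Tukey regression. \emph{ICML}, 2019. arXiv:1905.05376.
\bibitem{cw15} K.~L. Clarkson and D.~P. Woodruff. Sketching for $M$-estimators: a unified approach to robust regression. \emph{SODA}, 2015.
\bibitem{clmmps15} M.~B. Cohen, Y.~T. Lee, C.~Musco, C.~Musco, R.~Peng and A.~Sidford. Uniform sampling for matrix approximation. \emph{ITCS}, 2015.
\bibitem{cp15} M.~B. Cohen and R.~Peng. $\ell_p$ row sampling by Lewis weights. \emph{STOC}, 2015.
\bibitem{dr98} D.~Dubhashi and D.~Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures \& Algorithms}, 1998.
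\bibitem{fhhp11} W.~S. Fung, R.~Hariharan, N.~J.~A. Harvey and D.~Panigrahi. A general framework for graph sparsification. \emph{STOC}, 2011.
\bibitem{giles08} M.~B. Giles. Multilevel Monte Carlo path simulation. \emph{Operations Research}, 2008.
\bibitem{iw05} P.~Indyk and D.~P. Woodruff. Optimal approximations of the frequency moments of data streams. \emph{STOC}, 2005.
\bibitem{jlls24} A.~Jambulapati, J.~R. Lee, Y.~P. Liu and A.~Sidford. Sparsifying generalized linear models. \emph{STOC}, 2024. arXiv:2311.18145.
\bibitem{kps24} S.~Khanna, A.~Putterman and M.~Sudan. Code sparsification and its applications. \emph{SODA}, 2024.
\bibitem{lww20} Y.~Li, R.~Wang and D.~P. Woodruff. Tight bounds for the subspace sketch problem with applications. \emph{SODA}, 2020. arXiv:1904.05543.
\bibitem{mo24} A.~Munteanu and S.~Omlor. Turnstile $\ell_p$ leverage score sampling with applications. \emph{ICML}, 2024.
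\bibitem{mow23} A.~Munteanu, S.~Omlor and D.~P. Woodruff. Almost linear constant-factor sketching for $\ell_1$ and logistic regression. \emph{ICLR}, 2023. arXiv:2304.00051.
\bibitem{mmwy22} C.~Musco, C.~Musco, D.~P. Woodruff and T.~Yasuda. Active linear regression for $\ell_p$ norms and beyond. \emph{FOCS}, 2022. arXiv:2111.04888.
\bibitem{pinelis94} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.}, 1994.
\bibitem{sw11} C.~Sohler and D.~P. Woodruff. Subspace embeddings for the $L_1$-norm with applications. \emph{STOC}, 2011.
\bibitem{swyzz19} Z.~Song, R.~Wang, L.~F. Yang, H.~Zhang and P.~Zhong. Efficient symmetric norm regression via linear sketching. \emph{NeurIPS}, 2019.
\bibitem{ww19} R.~Wang and D.~P. Woodruff. Tight bounds for $\ell_p$ oblivious subspace embeddings. \emph{SODA}, 2019.
\bibitem{w14} D.~P. Woodruff. Sketching as a tool for numerical linear algebra. \emph{Found. Trends Theor. Comput. Sci.}, 2014.
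\bibitem{zhang02} T.~Zhang. Covering number bounds of certain regularized linear function classes. \emph{J. Mach. Learn. Res.}, 2002.
\end{thebibliography}
\end{document}
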